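# Large-time behavior of the 3D compressible Navier–Stokes equations in domains with cylindrical outlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behavior of a barotropic viscous gas in a three-dimensional domain with finitely many cylindrical outlets and no-slip walls. An arbitrary positive density is prescribed at infinity in each outlet. For every $\gamma>3/2$, every finite energy weak solution converges to a self-similar solution of the porous medium equation on a star graph. The velocity approaches Poiseuille flows in the outlets and a Stokes flow in the junction. Neither the data nor the density differences are assumed small. The relative energy, in the original variables, tends to zero in time average. For integrable perturbations it does so at the optimal rate $t^{-1/2}$. The decay is pointwise in time for solutions satisfying the strong energy inequality, and for at least one solution with any given data.

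## 1 Introduction

We study the compressible Navier–Stokes equations

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\\
u|_{\partial\Omega}=0,\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}\tag{1.1}
$$

where $p(\rho)=\rho^\gamma$, $\gamma>3/2$, $\mu>0$ and $2\mu+3\lambda\ge0$. The domain $\Omega\subset\mathbb R^3$ is smooth and connected. It is the disjoint union of a bounded junction $\Omega_0$ and of outlets $\Omega_1,\dots,\Omega_I$ whose lateral surfaces lie in $\partial\Omega$. In suitable Cartesian coordinates,
$$\Omega_i=\{(z,y):z>0,\ y\in D_i\},$$
with $D_i\subset\mathbb R^2$ a smooth bounded domain. At infinity we require

$$(\rho,u)\to(\rho_i,0)\quad\text{as }z\to\infty\text{ in }\Omega_i,\qquad\rho_i>0.\tag{1.2}$$

This is the geometry of Leray's problem, with prescribed pressures in place of prescribed fluxes. When $\Omega=\mathbb R\times D$, it is the shock tube problem with no-slip walls.

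The expected behavior is easily described. Let $\mathbf e_i$ be the axial unit vector of $\Omega_i$, and set
$$-\mu\Delta_yW_i=1\ \text{in }D_i,\qquad W_i|_{\partial D_i}=0,\qquad a_i=|D_i|,\qquad k_i=\int_{D_i}W_i\,dy.$$
If wall friction balances the pressure gradient, then $u\approx-\partial_zp\,W_i\mathbf e_i$. With $A(\rho)=\frac{\gamma}{\gamma+1}\rho^{\gamma+1}$, conservation of mass formally gives

$$a_i\partial_t\rho=k_i\partial_z^2A(\rho)\ \text{ in }\Omega_i,\qquad\rho|_{z=0}\text{ is independent of }i,\qquad\sum_ik_i\partial_zA(\rho)|_{z=0}=0.\tag{1.3}$$

We now review related work. For incompressible fluids, steady flows in such domains were studied by Amick [1] and Ladyzhenskaya and Solonnikov [14]; see [8]. For compressible fluids, Novo, Novotný and Pokorný [20] constructed steady flows with prescribed pressure drops when the outlets contain cones. They also proved a non-existence result for outlets that open too slowly.

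Global weak solutions of (1.1) go back to Lions [15] and to Feireisl, Novotný and Petzeltová [6]. Their convergence to static equilibria is treated in [7, 21]. In one dimension, different end states produce shock and rarefaction waves, whose stability was proved by Matsumura and Nishihara [18, 19]. No-slip walls change this picture. Kagei and Nukumizu [13] showed that small smooth perturbations of a constant state in a cylinder are asymptotically governed by a one-dimensional heat equation. This is the result closest to ours.

The porous medium equation has been derived from (1.1) in perforated domains, on finite time intervals, by Masmoudi [17] for $\gamma\ge3$ and by Höfer, Nečasová and Oschmann [10] for $\gamma\ge2$. As a large-time limit it is classical for the damped Euler equations, starting with Hsiao and Liu [11]. For that system, Eiter and Schindler [3] proved convergence of large weak solutions in self-similar variables, under a flatness condition on the profile.

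To our knowledge, the large-time behavior of (1.1)–(1.2) with unequal $\rho_i$ has remained open, even for a small jump in a straight cylinder. The aim of this paper is to settle it for all positive $\rho_i$ and all data of finite energy. Section 2 contains the ansatz and the main theorems, Section 3 the a priori estimates, and Section 4 the decay rates.

### Notation

- We set $z=0$ on $\Omega_0$, so that $z$ is a Lipschitz function on $\Omega$. We write $\rho_\flat=\min\rho_i$ and $\rho_\sharp=\max\rho_i$.
- The viscous form is $\mathfrak a(u,v)=\int_\Omega\mu\nabla u:\nabla v+(\mu+\lambda)\operatorname{div}u\operatorname{div}v$. By Poincaré's inequality it is coercive on $H_0^1(\Omega)$.
- With $H(\rho)=\rho^\gamma/(\gamma-1)$, we put
$$H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r),\qquad\mathcal E(\rho,u|r,U)=\int_\Omega\tfrac12\rho|u-U|^2+H(\rho|r).$$
- For sequences, $\|\cdot\|$ is the $\ell^2$ norm.
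- All constants, including those in $\lesssim$, and all $o(\cdot)$ terms depend only on $\Omega,\mu,\lambda,\gamma$, the $\rho_i$ and the initial data. They do not depend on the particular solution. Further dependence is shown by a subscript.

## 2 Construction of ansatz and main theorems

### 2.1 The diffusion wave

**Lemma 2.1.** *There are a number $\rho_*$ and smooth monotone functions $R_i:[0,\infty)\to[\rho_\flat,\rho_\sharp]$, with $R_i(0)=\rho_*$, such that $R_i(z/\sqrt t)$ solves (1.3). The function $R_i(\xi)-\rho_i$ and each of its derivatives are $O(e^{-c\xi^2})$.*

*Proof.* Given continuous $R_i$ with values in $[\rho_\flat,\rho_\sharp]$, put
$$\theta_i=\frac{k_iA'(R_i)}{a_i},\qquad y_i(\xi)=\frac1{\theta_i(\xi)}\exp\Big(-\int_0^\xi\frac{x\,dx}{2\theta_i(x)}\Big),\qquad\beta_i=\int_0^\infty y_i.$$
Define $\rho_*$ by $\sum_ia_i(\rho_i-\rho_*)/\beta_i=0$, and set $\hat R_i(\xi)=\rho_*+(\rho_i-\rho_*)\beta_i^{-1}\int_0^\xi y_i$. Then
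$$(\theta_i\hat R_i')'+\tfrac12\xi\hat R_i'=0,\qquad\sum_ia_i\theta_i(0)\hat R_i'(0)=0.$$
The $\hat R_i$ are uniformly Lipschitz and take values in $[\rho_\flat,\rho_\sharp]$. The map $R\mapsto\hat R$ is continuous for locally uniform convergence, so the Schauder–Tychonoff theorem gives a fixed point. Smoothness and decay follow from the formula for $y_i$. ∎

For $s\ge1$ let $\bar\rho=\rho_*$ in $\Omega_0$ and $\bar\rho=R_i(z/\sqrt s)$ in $\Omega_i$. The volume flux and the mass flux in $\Omega_i$ are
$$w_i(z,s)=-k_i\partial_zp(\bar\rho),\qquad q_i(z,s)=\bar\rho\,w_i=-k_i\partial_zA(\bar\rho).$$
The constants $F_i=\sqrt s\,w_i(0,s)$ have the sign of $\rho_*-\rho_i$, and $\sum_iF_i=0$.

We use the solution of Leray's problem for the Stokes system [8, Chapter VI]. There is a smooth pair $(V,\pi)$ with
$$-\mu\Delta V+\nabla\pi=0,\qquad\operatorname{div}V=0,\qquad V|_{\partial\Omega}=0,$$
such that in $\Omega_i$ the functions $\hat V=V-k_i^{-1}F_iW_i\mathbf e_i$ and $\hat\pi=\pi+k_i^{-1}F_iz$ satisfy
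$$|\hat V|+|\nabla\hat V|+|\nabla\hat\pi|\lesssim e^{-cz}.$$
In $\Omega_0$ we put $(\hat V,\hat\pi)=(V,\pi)$. The velocity of the diffusion wave is

$$\bar u=s^{-1/2}V+\sum_ik_i^{-1}\big(w_i(z,s)-w_i(0,s)\big)W_i\mathbf e_i\,\mathbf 1_{\Omega_i}.\tag{2.1}$$

In $\Omega_i$ it equals $-\partial_zp(\bar\rho)W_i\mathbf e_i+s^{-1/2}\hat V$.

### 2.2 The corrected ansatz

Choose smooth $b_i:\overline D_i\to\mathbb R^2$ vanishing on $\partial D_i$, with $\operatorname{div}_yb_i=1/a_i-W_i/k_i$. For $f\in W^{2,\infty}(0,\infty)$ with $f(0)=f'(0)=0$, define
$$\mathcal P_i[f]=k_i^{-1}fW_i\mathbf e_i+f'b_i\quad\text{in }\Omega_i,$$
extended by zero to $\Omega$. Integration by parts in $y$ gives, for $v\in C_c^\infty(\Omega)$,

$$\operatorname{div}\mathcal P_i[f]=\frac{f'}{a_i},\qquad\Big|\mathfrak a(v,\mathcal P_i[f])-\frac1{k_i}\int_{\Omega_i}f\,v\cdot\mathbf e_i\Big|\lesssim\int_{\Omega_i}(|f'|+|f''|)|\nabla v|.\tag{2.2}$$

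Let $\omega=e^{-z/\sqrt s}$, so that $\|\omega\|_{H^1}^2\lesssim\sqrt s$.

**Lemma 2.2.** *There is $s_0\ge1$ such that, for $s\ge s_0$, there are Lipschitz functions $\tilde\rho\in[\rho_\flat/2,2\rho_\sharp]$ and $\tilde u$, with $\tilde u|_{\partial\Omega}=0$, satisfying*

$$
\begin{aligned}
|\tilde\rho-\bar\rho|+|\nabla\tilde\rho|+|\tilde u|+|\nabla\tilde u|&\lesssim s^{-1/2}\omega,\\
|\tilde u-\bar u|+|\nabla(\tilde u-\bar u)|+|\operatorname{div}\tilde u|+|\partial_s\tilde\rho|&\lesssim s^{-1}\omega,\\
|\partial_s\tilde u|+|\partial_s\tilde\rho+\operatorname{div}(\tilde\rho\tilde u)|&\lesssim s^{-3/2}\omega,
\end{aligned}\tag{2.3}
$$

$$\Big|\mathfrak a(\tilde u,v)+\int_\Omega\nabla p(\tilde\rho)\cdot v\Big|\lesssim s^{-3/4}\|v\|_{H^1},\qquad v\in H_0^1(\Omega).\tag{2.4}$$

*Proof.* Define
$$p(\tilde\rho)=p(\bar\rho)+s^{-1/2}\omega^2\hat\pi,\qquad\tilde\rho\tilde u=s^{-1/2}\rho_*V+\sum_i\mathcal P_i[q_i-q_i(0,s)].$$
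The last term is well defined because $\partial_zq_i=-a_i\partial_s\bar\rho$ vanishes at $z=0$. By (2.2), $\operatorname{div}(\tilde\rho\tilde u)=-\partial_s\bar\rho$. Hence the residual in the continuity equation is $\partial_s(\tilde\rho-\bar\rho)=O(s^{-3/2}\omega)$.

In $\Omega_i$ we have
$$\tilde\rho(\tilde u-\bar u)=s^{-1/2}(\rho_*-\tilde\rho)\hat V+k_i^{-1}(\bar\rho-\tilde\rho)w_iW_i\mathbf e_i+b_i\partial_zq_i,$$
and in $\Omega_0$ only the first term is present. Since $|\rho_*-\tilde\rho|\lesssim s^{-1/2}(1+z)$, Lemma 2.1 and the decay of $\hat V$ and $\nabla\hat\pi$ give (2.3).

For (2.4), take $v\in C_c^\infty(\Omega)$. Up to an error $O(s^{-1}\int\omega|\nabla v|)$,
$$\mathfrak a(\tilde u,v)=-s^{-1/2}\int_\Omega\nabla\pi\cdot v+\sum_ik_i^{-1}\int_{\Omega_i}\big(w_i-w_i(0,s)\big)v\cdot\mathbf e_i.$$
Up to an error $O(s^{-1}\omega)$,
$$\nabla p(\tilde\rho)=\nabla p(\bar\rho)+s^{-1/2}\nabla\hat\pi=s^{-1/2}\nabla\pi-\sum_ik_i^{-1}\big(w_i-w_i(0,s)\big)\mathbf e_i\mathbf 1_{\Omega_i}.$$
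The main terms cancel, and (2.4) follows. ∎

### 2.3 Main results

Fix a smooth positive function $\rho^\infty$ on $\overline\Omega$ that equals $\rho_i$ on $\Omega_i\cap\{z\ge1\}$. We assume throughout that $\rho_0\ge0$ and $\mathcal E(\rho_0,u_0|\rho^\infty,0)<\infty$. Vacuum is allowed in the data.

A *weak solution* is a pair $(\rho,u)$ with the following properties.

- $\rho\ge0$ and $u\in L^2(0,T;H_0^1(\Omega))$ for all $T$. The functions $\rho$ and $\rho u$ are weakly continuous in time, with values in $L^\gamma_{\rm loc}(\overline\Omega)$ and $L^{2\gamma/(\gamma+1)}_{\rm loc}(\overline\Omega)$, and they attain the initial data.
- The momentum equation holds in distributions. The continuity equation and its renormalized form hold up to the boundary.
- For $\tau=0$ and all $t>\tau$,

$$\mathcal E(\rho,u|\rho^\infty,0)\Big|_\tau^t+\int_\tau^t\mathfrak a(u,u)\le-\int_\tau^t\!\!\int_\Omega\rho u\cdot\nabla H'(\rho^\infty).\tag{2.5}$$

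Here $\rho|u|^2$ means $|\rho u|^2/\rho$. If (2.5) also holds for almost every $\tau>0$, we say that the *strong energy inequality* holds.

The right side of (2.5) is at most $C\int_\tau^t(1+\mathcal E)$. Thus Gronwall's inequality gives

$$\sup_{t\le T}\mathcal E(\rho,u|\rho^\infty,0)+\int_0^T\|u\|_{H^1}^2\le C_T.\tag{2.6}$$

Weak solutions exist for all such data by the usual method of invading domains [21, Chapter 7]. One solves on bounded smooth subdomains by [6], where (2.5) and (2.6) hold uniformly. One then passes to the limit by the local compactness theory of [6, 15] and weak lower semicontinuity.

In the following statements $s=1+t$, and
$$E(t)=\mathcal E(\rho,u|\bar\rho,0)(t)=\int_\Omega\tfrac12\rho|u|^2+H(\rho|\bar\rho).$$

**Theorem 2.3 (Stability for finite energy data).** *Let $\gamma>3/2$ and let $\rho_1,\dots,\rho_I>0$ be arbitrary. As $t\to\infty$, every weak solution satisfies*
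$$\frac1t\int_0^tE\to0,\qquad E(t)+\int_0^t\|u-\bar u\|_{H^1}^2=o(\log t).$$
*If the strong energy inequality holds, then $E(t)\to0$. For any data there is a weak solution with $E(t)\to0$.*

**Theorem 2.4 (Optimal rate).** *Assume in addition that $\rho_0-\rho^\infty\in L^1(\Omega)$.*

1. *Every weak solution satisfies, for all $t>0$,*
$$\int_0^tE\le C(1+t)^{1/2},\qquad E(t)+\int_0^\infty\|u-\bar u\|_{H^1}^2\le C.$$
2. *If the strong energy inequality holds, then*
$$E(t)+\int_t^\infty\|u-\bar u\|_{H^1}^2\le C(1+t)^{-1/2}.$$
*For any such data there is a weak solution with $E(t)\le C(1+t)^{-1/2}$.*
3. *If $\int_\Omega(\rho_0-\bar\rho|_{t=0})\ne0$, then every weak solution satisfies $\int_\Omega H(\rho|\bar\rho)\ge ct^{-1/2}$ for all large $t$.*

**Corollary 2.5 (Self-similarity and discharge).** *For every weak solution, every $i$ and every $K>0$,*
$$\rho(\sqrt t\,\xi,y,t)\to R_i(\xi)\quad\text{in }L^\gamma((0,K)\times D_i),$$
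$$\int_0^t\!\!\int_{\Omega_i\cap\{z<1\}}\rho u\cdot\mathbf e_i=2\rho_*F_i\sqrt t+o(\sqrt t).$$
*Under the assumption of Theorem 2.4, the last error is $O(t^{1/4})$.*

**Remark 2.6.** If the $\rho_i$ are not all equal, then $\int_0^t\|\bar u\|_{H^1}^2$ grows like $\sqrt t$. So $\bar u$ is indeed the leading term of the velocity. In particular, in a straight no-slip cylinder, Riemann data of any strength relax to a diffusion wave, and no shock or rarefaction wave survives. Corollary 2.5 also shows that the profile in Lemma 2.1 is unique.

**Remark 2.7.** We do not know whether every weak solution satisfies the strong energy inequality. See [2] for this question in unbounded domains with finite mass. This is why the decay of $E$ for general solutions is stated in time average. The case $\rho_i=0$ is not treated here.

### 2.4 Challenges and strategy

- **Large wave strength.** The relative energy inequality [4] produces a term of size $Ct^{-1}E$, with $C$ not small. We control it with the anti-derivative of the averaged density perturbation, as is classical in one dimension [9, 11, 18]. Treating the transverse mean by anti-derivatives, and the remainder separately, is also a technique for planar waves on $\mathbb R\times\mathbb T^2$; see [12]. As in [16], the extra mass is carried by an auxiliary diffusion wave.

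- **Lack of density bounds.** We test the momentum equation with a Poiseuille field, as in homogenization [10, 17]. Its amplitude is the anti-derivative multiplied by a truncation of the local density. This nonlinear choice recovers the monotonicity of (1.3). It also gains one power of the local mass, which is needed when $\gamma<2$. Oscillations of the density are controlled by Bogovskii test functions, as in the pressure estimates of [6, 15], here with time-dependent weights.

- **Large data.** The natural size of the squared $L^2$ norm of the anti-derivative is $t^{3/2}$. We first prove that it is $o(t^{3/2})$. The same estimate, combined with the corrected ansatz, then improves itself to the sharp bound.

## 3 Uniform estimates

From now on $s=s_0+t$. This changes $\bar\rho$ in $L^2$ and $\bar u$ in $H^1$ by $O(t^{-3/4})$, and it does not change $\int(\rho_0-\bar\rho|_{t=0})$. The statements of Section 2.3 are therefore unaffected.

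### 3.1 Perturbation equations

Consider the star graph with center $0$ and vertices $\alpha=(i,n)$, $n\ge1$. We identify $(i,0)$ with $0$. For $\alpha=(i,n)\ne0$, put $\alpha^\pm=(i,n\pm1)$, $k_\alpha=k_i$ and $Q_\alpha=\Omega_i\cap\{n-1<z<n\}$. The functions
$$\chi_0=(1-z)_+,\qquad\chi_{(i,n)}=(1-|z-n|)_+\mathbf 1_{\Omega_i}$$
form a partition of unity. Write
$$|\chi_\alpha|=\int\chi_\alpha,\qquad\langle f\rangle_\alpha=|\chi_\alpha|^{-1}\int\chi_\alpha f,\qquad m_\alpha=\langle\rho\rangle_\alpha.$$
Let $\bar\rho_\alpha$ be the value of $\bar\rho$ at $z=n$ in $\Omega_i$, with $\bar\rho_\alpha=\rho_*$ for $\alpha=0$.

The difference operator is $(\delta f)_\alpha=f_\alpha-f_{\alpha^-}$ for $\alpha\ne0$. Its adjoint is
$$(\delta^*\Phi)_\alpha=\Phi_\alpha-\Phi_{\alpha^+}\quad(\alpha\ne0),\qquad(\delta^*\Phi)_0=-\sum_i\Phi_{(i,1)}.$$
Sequences indexed by $\alpha\ne0$ are extended by zero at $\alpha=0$.

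We also need larger neighborhoods. For $n\le4$ let $K_\alpha=\Omega\cap\{z<8\}$ and $\zeta_\alpha=\min\{1,(8-z)_+\}$. For $n\ge5$ let $K_\alpha=\Omega_i\cap\{|z-n|<4\}$ and $\zeta_\alpha=\min\{1,(4-|z-n|)_+\}\mathbf 1_{\Omega_i}$. The $K_\alpha$ are Lipschitz domains of finitely many shapes, with bounded overlap. Moreover $\zeta_\alpha=1$ on the supports of $\chi_\alpha$ and $\chi_{\alpha^\pm}$. We put $d_\alpha=\|u\|_{H^1(K_\alpha)}$.

Define
$$\sigma_\alpha=\int\chi_\alpha(\rho-\bar\rho),\qquad j_\alpha=\int_{Q_\alpha}\rho u\cdot\mathbf e_i,\qquad q_\alpha=\int_{n-1}^nq_i\,dz=-k_\alpha\big(A(\bar\rho_\alpha)-A(\bar\rho_{\alpha^-})\big).$$
The continuity equation and (1.3) give $\sigma'=\delta^*(j-q)$. The extra mass is carried by
$$h(t)=e^{-t\delta^*\delta}\sigma(0),\qquad\kappa=-\delta h.$$
The anti-derivative is $\Phi(t)=\int_0^t(j-q-\kappa)$. It satisfies

$$(\delta^*\Phi)_\alpha=\sigma_\alpha-h_\alpha=|\chi_\alpha|(m_\alpha-\bar\rho_\alpha)-\tilde h_\alpha,\qquad\tilde h_\alpha:=h_\alpha+\int\chi_\alpha(\bar\rho-\bar\rho_\alpha).\tag{3.1}$$

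By Lemma 2.1, $\|\tilde h-h\|^2+\|q\|^2\lesssim s^{-1/2}$.

Finite energy implies $\sigma(0)\in\ell^2$, and $\delta$ is injective on $\ell^2$. The spectral theorem therefore gives $\|h(t)\|\to0$ and $\|\kappa(t)\|\lesssim(1+t)^{-1/2}\|h(t/2)\|$. If $\rho_0-\rho^\infty\in L^1$, then $\|h(t)\|\lesssim(1+t)^{-1/4}$, by $\ell^1$ contraction and Nash's inequality $\|f\|^3\lesssim\|f\|_{\ell^1}^2\|\delta f\|$. Consequently,

$$\varpi(T):=\sqrt{s(T)}+\int_0^T\|h\|^2+\Big(\int_0^T\|\kappa\|\Big)^2=\begin{cases}o(T)&\text{in general},\\O(\sqrt T)&\text{if }\rho_0-\rho^\infty\in L^1.\end{cases}\tag{3.2}$$

The local potential energy and the dissipation associated with $\Phi$ are
$$\eta_\alpha=\int\chi_\alpha H(\rho|\bar\rho_\alpha),\qquad\mathcal G=\sum_\alpha(1+m_\alpha)\eta_\alpha.$$
Let $N_0=\max\{1,4\rho_\sharp,4/\rho_\flat\}$. For $r\in[\rho_\flat/2,2\rho_\sharp]$, the quantity $H(\rho|r)$ is comparable to $(\rho-r)^2$ if $\rho\le N_0$, and to $\rho^\gamma$ if $\rho\ge N_0$. Hence, for $r,r'$ in this range,

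$$H(\rho|r)\lesssim H(\rho|r')+(r-r')^2,\qquad|\rho-r|+|p(\rho)-p(r)|\lesssim H(\rho|r)^{1/2}+H(\rho|r).\tag{3.3}$$

In particular $\sum\eta_\alpha\lesssim E+s^{-1/2}$ and $\int H(\rho|\bar\rho)\lesssim\mathcal G+s^{-1/2}$.

For $N\ge N_0$, the function $f=\chi_\alpha\rho\mathbf 1_{\rho>N}$ satisfies $\|f\|_{L^1}\lesssim\min\{m_\alpha,N^{1-\gamma}\eta_\alpha\}$ and $\|f\|_{L^{3/2}}\lesssim\eta_\alpha^{2/3}$. Since $\|f\|_{L^{6/5}}^2\le\|f\|_{L^1}\|f\|_{L^{3/2}}$, we obtain

$$\|\chi_\alpha\rho\mathbf 1_{\rho>N}\|_{L^{6/5}}^2\lesssim N^{-\frac{\gamma-1}3}(1+m_\alpha)\eta_\alpha,\qquad\|\chi_\alpha(\rho-\bar\rho_\alpha)\|_{L^{6/5}}^2\lesssim(1+m_\alpha)\eta_\alpha.\tag{3.4}$$

Sobolev's inequality on each $K_\alpha$ then yields

$$\int_\Omega\big(|\rho-\bar\rho|+|\rho-\tilde\rho|\big)|f|\lesssim(\mathcal G^{1/2}+s^{-1/4})\|f\|_{H^1}.\tag{3.5}$$

### 3.2 Statement of the a priori estimates

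Set
$$X(T)=\sup_{t\le T}\|\Phi\|^2+\int_0^T\mathcal G,\qquad Y(T)=1+\sup_{t\le T}E,\qquad\mathcal D(T)=\int_0^T\|u\|_{H^1}^2,$$
and put $M=\sup_{t\le T}\|\Phi\|_{\ell^\infty}$ and $\Lambda=Y^{2/3}$. For $t\le T$ we have $\|\rho\|_{L^\gamma(K_\alpha)}\lesssim\Lambda$. Thus

$$\int_{K_\alpha}\rho|f|\lesssim\Lambda\|f\|_{H^1(K_\alpha)},\qquad\int_{K_\alpha}\rho|f|^2\lesssim\Lambda\|f\|_{H^1(K_\alpha)}^2.\tag{3.6}$$

Together with (2.6), this shows that $\Phi\in H^1(0,T;\ell^2)$, and that $X$ is finite and continuous with $X(0)=0$.

By (3.1), (3.3) and (3.4), we have $|(\delta^*\Phi)_\alpha|\lesssim1+\eta_\alpha$ and $\|\delta^*\Phi\|^2\lesssim\mathcal G+\|\tilde h\|^2$. Comparing $\Phi_\alpha$ with its average over $\ell$ consecutive vertices gives $M\lesssim\ell+Y+(X/\ell)^{1/2}$. We optimize in $\ell$, and also use $\|\Phi\|_{\ell^\infty}^2\le2\|\Phi\|\|\delta^*\Phi\|$, to get

$$M\lesssim X^{1/3}+Y,\qquad\|\Phi\|_{\ell^\infty}\lesssim X^{1/4}(\mathcal G+\|\tilde h\|^2)^{1/4}.\tag{3.7}$$

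**Proposition 3.1 (Anti-derivative estimate).** *For every $\theta\in(0,1)$ and $T>0$,*

$$X(T)\le\theta\int_0^T\sum_\alpha d_\alpha^2\Phi_\alpha^2+C_\theta\Big\{Y^{4/3}\mathcal D+Y^{7/3}+\Big(\int_0^Td_0^{4/3}\Big)^{3/2}+\varpi(T)\Big\}.\tag{3.8}$$

**Proposition 3.2 (Relative energy estimates).**

*(a) If $T\le T_1$ and $L^2=s(T_1)$, then $Y(T)+\mathcal D(T)\lesssim L+L^{-2}X(T)$.*

*(b) Let $v=u-\tilde u$ and $\tilde E=\mathcal E(\rho,u|\tilde\rho,\tilde u)$. If (2.5) holds from time $\tau$, then for $t>\tau$,*

$$\tilde E(t)+c\int_\tau^t\|v\|_{H^1}^2\le\tilde E(\tau)+C\int_\tau^t\Big(s^{-1/2}\int_\Omega\rho|v|^2+\frac{\mathcal G}s+s^{-3/2}\Big).\tag{3.9}$$

*Moreover, $E\lesssim\tilde E+s^{-1/2}$ and $\tilde E\lesssim E+s^{-1/2}$.*

### 3.3 Estimates for the oscillation of the density

Fix $\nu\in(3,\infty)$ with $\frac1\gamma+\frac13+\frac1\nu\le1$. This is possible because $\gamma>3/2$. Then

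$$\int_{K_\alpha}\rho|u|^2|\nabla\varphi|\lesssim\Lambda d_\alpha^2\|\nabla\varphi\|_{L^\nu}.\tag{3.10}$$

We use the Bogovskii operator $\mathcal B$ of a bounded Lipschitz domain $K$; see [5, Appendix] and [8, Chapter III]. It is a linear right inverse of the divergence. For $1<r<\infty$, it maps the zero-mean functions of $L^r(K)$ boundedly into $W_0^{1,r}(K)$. It extends boundedly from the functionals in $(W^{1,r'}(K))^*$ that annihilate constants into $L^r(K)$.

The momentum equation may be tested with any $\varphi\in L^\infty_tW_0^{1,\nu}(K_\alpha)$ such that $\operatorname{div}\varphi$ is bounded and $\partial_t\varphi\in L^2_tL^6$. Indeed, after mollification in time, the equation and (3.10) give $\nabla p\in W^{-1,\nu'}(K_\alpha)$. By Nečas's lemma the mollified pressure lies in $L^{\nu'}(K_\alpha)$. One can therefore test the mollified equation and then remove the mollification.

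Let $\Theta=p/(1+p)$. Define $c_\alpha(t)\ge0$ and the oscillation $O_\alpha(t)$ by
$$\int\zeta_\alpha\big(\Theta(\rho)-\Theta(c_\alpha)\big)=0,\qquad O_\alpha=\int\zeta_\alpha\big(p(\rho)-p(c_\alpha)\big)\big(\Theta(\rho)-\Theta(c_\alpha)\big).$$
Since $\Theta$ is an increasing 1-Lipschitz function of $p$,

$$\int\zeta_\alpha\big(\Theta(\rho)-\Theta(c_\alpha)\big)^2\le O_\alpha.\tag{3.11}$$

**Lemma 3.3.** *We have $|\frac d{dt}\Theta(c_\alpha)|\lesssim d_\alpha$, and*
$$\int_0^T\sum_\alpha(1+|\Phi_\alpha|)O_\alpha\lesssim\Lambda\int_0^T\sum_\alpha\big((1+|\Phi_\alpha|)d_\alpha^2+|\Phi_\alpha'|d_\alpha\big)+(1+M)\Lambda^{1/2}Y.$$

*Proof.* The renormalized continuity equation reads
$$\partial_t(\zeta_\alpha\Theta)=-\operatorname{div}(\zeta_\alpha\Theta u)+\Theta u\cdot\nabla\zeta_\alpha+\zeta_\alpha(\Theta-\rho\Theta')\operatorname{div}u.$$
Both $\Theta$ and $\rho\Theta'$ are bounded, and $W^{1,6/5}\subset L^2$. So the right side has norm $O(d_\alpha)$ in $(W^{1,6/5}(K_\alpha))^*$. This gives the first assertion. It also shows, with (3.11), that $\varphi_\alpha=\mathcal B[\zeta_\alpha(\Theta(\rho)-\Theta(c_\alpha))]$ satisfies
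$$\|\varphi_\alpha\|_{W^{1,\nu}}\lesssim1,\qquad\|\varphi_\alpha\|_{H^1}\lesssim O_\alpha^{1/2},\qquad\|\partial_t\varphi_\alpha\|_{L^6}\lesssim d_\alpha.$$

Put $J_\alpha=\int\rho u\cdot\varphi_\alpha$. Since $\int p\operatorname{div}\varphi_\alpha=O_\alpha$, the momentum equation gives
$$O_\alpha=J_\alpha'-\int\rho u\cdot\partial_t\varphi_\alpha-\int\rho u\otimes u:\nabla\varphi_\alpha+\mathfrak a(u,\varphi_\alpha)\le J_\alpha'+C\Lambda d_\alpha^2+\tfrac12O_\alpha.$$
Multiply by $1+|\Phi_\alpha|$, integrate by parts in time, and sum over $\alpha$. In the resulting time integral we use $|J_\alpha|\lesssim\Lambda d_\alpha$.

For the endpoint terms, note that $\Theta(c_\alpha)$ is a weighted mean of $\Theta(\rho)$. Hence
$$\|\varphi_\alpha\|_{H^1}^2\lesssim\int_{K_\alpha}\big(\Theta(\rho)-\Theta(\bar\rho_\alpha)\big)^2\lesssim\int_{K_\alpha}H(\rho|\bar\rho_\alpha).$$
By (3.6) and the Cauchy–Schwarz inequality, $\sum_\alpha|J_\alpha|\lesssim\Lambda^{1/2}Y$ at every time. ∎

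For $N\ge N_0$, let $G(\rho)=\min\{\max\{\rho,1/N\},N\}$. Define $A_N$ by $A_N'=Gp'$ and $A_N=A$ on $[1/N,N]$. Note that

$$|G(a)-G(b)|\le C_N|\Theta(a)-\Theta(b)|.\tag{3.12}$$

**Lemma 3.4.** *There is $c_0>0$, independent of $N$, such that*
$$\big(\langle A_N(\rho)\rangle_\alpha-A(\bar\rho_\alpha)\big)(m_\alpha-\bar\rho_\alpha)\ge c_0(1+m_\alpha)\eta_\alpha-C_NO_\alpha.$$

*Proof.* Drop the index $\alpha$, write $r=\bar\rho_\alpha$ and $\hat c=c_\alpha$, and denote the left side by $S$.

For all $\rho\ge0$ we have $A_N(\rho)-A(r)\ge\rho_\flat p(\rho)-C$, with $C$ independent of $N$. Also $\langle p\rangle\ge m^\gamma$ and $\eta\lesssim1+\langle p\rangle$. Hence there is $m_*$, independent of $N$, such that
$$S\gtrsim m\langle p\rangle\gtrsim(1+m)\eta\qquad\text{if }m\ge m_*.$$

Now let $m\le m_*$. Chebyshev's inequality gives $1-\Theta(\hat c)\gtrsim1$, that is, $\hat c\lesssim1$. Therefore
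$$\big(p(\rho)-p(\hat c)\big)\big(\Theta(\rho)-\Theta(\hat c)\big)\gtrsim\min\big\{|p(\rho)-p(\hat c)|^2,\ |p(\rho)-p(\hat c)|\big\},$$
and so $\langle|p(\rho)-p(\hat c)|\rangle\lesssim O^{1/2}+O$. It follows that
$$|\langle A_N(\rho)\rangle-A_N(\hat c)|\lesssim N(O^{1/2}+O),\qquad|m-\hat c|^\gamma\lesssim O^{1/2}+O,\qquad\eta\lesssim1+O.$$
Let $o_N\in(0,1)$ be small. There are three cases.

*Case 1: $O\ge o_N$.* Then $|S|+(1+m)\eta\le C_NO$, and the assertion follows.

*Case 2: $O<o_N$ and $|\hat c-r|\ge\rho_\flat/2$.* The numbers $A_N(\hat c)-A(r)$ and $\hat c-r$ have the same sign. They are bounded away from zero independently of $N$. For $o_N$ small enough, $S\gtrsim1\gtrsim(1+m)\eta$.

*Case 3: $O<o_N$ and $|\hat c-r|<\rho_\flat/2$.* Now $|\rho-\hat c|\lesssim|p(\rho)-p(\hat c)|$, so $|m-\hat c|\lesssim O^{1/2}$. By Young's inequality, $S\ge c(\hat c-r)^2-C_NO$. Moreover $\langle H(\rho|\hat c)\rangle\lesssim O$, so (3.3) gives $\eta\lesssim O+(\hat c-r)^2$. ∎

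### 3.4 Estimates for the anti-derivative

Put $u_\alpha=\int_{Q_\alpha}u\cdot\mathbf e_i$. The next lemma provides the test fields that produce Darcy's law.

**Lemma 3.5.** *There are uniformly bounded fields $Z_\alpha\in W_0^{1,\nu}(K_\alpha)$, $\alpha\ne0$, with*
$$\operatorname{div}Z_\alpha=\frac{\chi_{\alpha^-}}{|\chi_{\alpha^-}|}-\frac{\chi_\alpha}{|\chi_\alpha|}.$$
*For $f\in\ell^2$, the field $Z[f]=\sum f_\alpha Z_\alpha$ satisfies*
$$\Big|\mathfrak a(u,Z[f])-\sum_{\alpha\ne0}\frac{f_\alpha u_\alpha}{k_\alpha}\Big|\lesssim\sum_{\alpha\ne0}\min\{d_\alpha,d_{\alpha^+}\}|f_{\alpha^+}-f_\alpha|+d_0\|f\|_{\ell^\infty}.$$

*Proof.* For $n=1$, apply the Bogovskii operator of $K_0$. For $n\ge2$, put
$$Z_{(i,n)}=\mathcal P_i[\psi(\cdot-n)],\qquad\psi(z)=\int_z^{z+1}(1-|x|)_+\,dx.$$
The divergence formula follows from (2.2).

The function $\psi\in W^{2,\infty}$ is supported in $[-2,1]$, and its integer translates sum to one. Let $\hat f=\sum_{n\ge2}f_{(i,n)}\psi(\cdot-n)$. On $Q_\alpha$ with $n\ge3$ we therefore have
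$$|\hat f-f_\alpha|+|\hat f'|+|\hat f''|\lesssim|f_{\alpha^+}-f_\alpha|+|f_\alpha-f_{\alpha^-}|.$$
Now apply (2.2). The cells with $n\le2$ and the fields $Z_{(i,1)}$ contribute $O(d_0\|f\|_{\ell^\infty})$. ∎

**Proof of Proposition 3.1.**

*Step 1. The identity.* Let $g_\alpha=G(c_\alpha)$, $f_\alpha=g_\alpha\Phi_\alpha$ and $J=\int\rho u\cdot Z[f]$. By Lemma 3.3 and (3.12), $|g_\alpha'|\le C_Nd_\alpha$.

Test the momentum equation with $f_\alpha Z_\alpha$ and sum over $\alpha$. The sums converge absolutely after integration in time, by (3.3) and (3.6). We get
$$J'=\int\rho u\cdot Z[f']+\int\rho u\otimes u:\nabla Z[f]-\sum f_\alpha(\delta\langle p\rangle)_\alpha-\mathfrak a(u,Z[f]).$$
Add $\frac d{dt}\sum\Phi_\alpha^2/(2k_\alpha)=\sum\Phi_\alpha(j_\alpha-q_\alpha-\kappa_\alpha)/k_\alpha$. Use the formula for $q_\alpha$, sum by parts, and insert (3.1). The result is

$$\frac d{dt}\Big(\sum\frac{\Phi_\alpha^2}{2k_\alpha}+J\Big)+\sum|\chi_\alpha|\big(\langle A_N(\rho)\rangle_\alpha-A(\bar\rho_\alpha)\big)(m_\alpha-\bar\rho_\alpha)=\sum_{l=1}^5\mathcal R_l,\tag{3.13}$$

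where
$$
\begin{aligned}
\mathcal R_1&=\sum k_\alpha^{-1}\Phi_\alpha(j_\alpha-g_\alpha u_\alpha),\\
\mathcal R_2&=\sum\Phi_\alpha\big((\delta\langle A_N(\rho)\rangle)_\alpha-g_\alpha(\delta\langle p\rangle)_\alpha\big),\\
\mathcal R_3&=\sum k_\alpha^{-1}f_\alpha u_\alpha-\mathfrak a(u,Z[f]),\\
\mathcal R_4&=\int\rho u\cdot Z[f']+\int\rho u\otimes u:\nabla Z[f],\\
\mathcal R_5&=\sum\big(\langle A_N(\rho)\rangle_\alpha-A(\bar\rho_\alpha)\big)\tilde h_\alpha-\sum k_\alpha^{-1}\Phi_\alpha\kappa_\alpha.
\end{aligned}
$$

*Step 2. The error terms.* Put
$$\mathcal W=\sum_\alpha\Big((1+|\Phi_\alpha|)(O_\alpha+\Lambda d_\alpha^2)+\Lambda|\Phi_\alpha'|d_\alpha\Big),\qquad\varepsilon_N=N^{-2}+N^{-\frac{\gamma-1}3}.$$

For $\mathcal R_1$, write $\rho-g_\alpha=(\rho-G(\rho))+(G(\rho)-G(c_\alpha))$. By (3.11) and (3.12), the second part has $L^2(Q_\alpha)$ norm at most $C_NO_\alpha^{1/2}$. The first part is bounded by $\rho\mathbf 1_{\rho>N}+N^{-1}\mathbf 1_{\rho<1/N}$. Moreover $H(\rho|\bar\rho_\beta)\gtrsim1$ where $\rho<1/N$, and $\chi_\alpha+\chi_{\alpha^-}=1$ on $Q_\alpha$. So (3.4) gives $\sum_\alpha\|\rho-G(\rho)\|_{L^{6/5}(Q_\alpha)}^2\lesssim\varepsilon_N\mathcal G$. Thus
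$$|\mathcal R_1|\le C(\varepsilon_N\mathcal G)^{1/2}\Big(\sum d_\alpha^2\Phi_\alpha^2\Big)^{1/2}+C_N\mathcal W,$$
with $C$ independent of $N$.

For $\mathcal R_2$, monotonicity of $G$ gives
$$\big|A_N(\rho)-A_N(c_\alpha)-g_\alpha(p(\rho)-p(c_\alpha))\big|\le|G(\rho)-G(c_\alpha)|\,|p(\rho)-p(c_\alpha)|.$$
Average the expression inside the absolute value with $\chi_\alpha$ and with $\chi_{\alpha^-}$, and subtract. By (3.12), $|\mathcal R_2|\le C_N\sum|\Phi_\alpha|O_\alpha\le C_N\mathcal W$.

For $\mathcal R_3$, let $\bar g=\langle G(\rho)\rangle_\alpha$. Then $|g_\beta-\bar g|\le C_NO_\beta^{1/2}$ for $\beta=\alpha,\alpha^+$, and
$$f_{\alpha^+}-f_\alpha=(g_{\alpha^+}-\bar g)\Phi_{\alpha^+}-(g_\alpha-\bar g)\Phi_\alpha-\bar g\,(\delta^*\Phi)_\alpha.$$
Lemma 3.5 gives
$$|\mathcal R_3|\le C_N\Big(\mathcal W+\|u\|_{H^1}(\mathcal G^{1/2}+\|\tilde h\|)+d_0\|\Phi\|_{\ell^\infty}\Big).$$

Since $|f_\alpha'|\le C_N(|\Phi_\alpha'|+d_\alpha|\Phi_\alpha|)$, estimates (3.6) and (3.10) give $|\mathcal R_4|\le C_N\mathcal W$. Finally, (3.3) gives
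$$|\mathcal R_5|\le C_N\|\tilde h\|\Big(\mathcal G^{1/2}+\sum\eta_\alpha\Big)+C\|\Phi\|\|\kappa\|.$$
Because $\|\tilde h\|\to0$, the term $C_N\|\tilde h\|\sum\eta_\alpha$ is a small multiple of $\mathcal G$ after some time $t_N$. Its integral over $[0,t_N]$ is at most $C_N$, by (2.6).

*Step 3. Conclusion.* We have $J(0)=0$ and $|J|\le C_N(\Lambda Y)^{1/2}\|\Phi\|$. Integrate (3.13) over $[0,t]$ for $t\le T$, and use Lemma 3.4 and Young's inequality. This gives

$$X(T)\le C\varepsilon_N\int_0^T\sum d_\alpha^2\Phi_\alpha^2+C_N\Big(\int_0^T\mathcal W+\int_0^Td_0\|\Phi\|_{\ell^\infty}+\Lambda Y+\varpi\Big).\tag{3.14}$$

Fix $N$ so that $C\varepsilon_N\le\theta/4$. Since $|\Phi_\alpha'|\lesssim\Lambda d_\alpha+|q_\alpha|+|\kappa_\alpha|$ and $\|\kappa\|\lesssim\|h\|$, Lemma 3.3 gives
$$\int_0^T\mathcal W\lesssim\Lambda\int_0^T\sum|\Phi_\alpha|d_\alpha^2+\Lambda^2\mathcal D+\varpi+(1+M)\Lambda^{1/2}Y.$$
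For any $\epsilon\in(0,1)$, Young's inequality and (3.7) yield
$$\Lambda|\Phi_\alpha|d_\alpha^2\le\epsilon d_\alpha^2\Phi_\alpha^2+C_\epsilon\Lambda^2d_\alpha^2,\qquad(1+M)\Lambda^{1/2}Y\le\epsilon X+C_\epsilon Y^{7/3}.$$
By (3.7) and Hölder's inequality, we also have
$$\int_0^Td_0\|\Phi\|_{\ell^\infty}\lesssim(X+\varpi)^{1/2}\Big(\int_0^Td_0^{4/3}\Big)^{3/4}\le\epsilon(X+\varpi)+C_\epsilon\Big(\int_0^Td_0^{4/3}\Big)^{3/2}.$$
Insert these bounds in (3.14), with $\epsilon$ small in terms of $N$ and $\theta$. This proves (3.8). ∎

### 3.5 Relative energy estimates

**Proof of Proposition 3.2.** Let $(r,U)$ be Lipschitz, with $r$ bounded above and away from zero and $U|_{\partial\Omega}=0$. Suppose that $r-\rho^\infty$, $U$ and their first derivatives decay exponentially in $z$, locally uniformly in time.

As in [4], combine (2.5) with the momentum equation tested by $U$, and with the continuity equation tested by $|U|^2/2$ and $H'(r)-H'(\rho^\infty)$. These test functions are admissible by (2.6) and their decay. With $v=u-U$, one obtains
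$$\mathcal E(\rho,u|r,U)\Big|_\tau^t+\int_\tau^t\mathfrak a(v,v)\le\int_\tau^t\mathcal R,$$
where
$$
\begin{aligned}
\mathcal R={}&-\int\rho(\partial_tU+u\cdot\nabla U)\cdot v-\Big(\mathfrak a(U,v)+\int\nabla p(r)\cdot v\Big)-\int(\rho-r)\nabla H'(r)\cdot v\\
&-(\gamma-1)\int H(\rho|r)\operatorname{div}U-\int(\rho-r)H''(r)\big(\partial_tr+\operatorname{div}(rU)\big).
\end{aligned}
$$

(a) Take $U=0$, and let $r$ be $\bar\rho$ frozen at $s=L^2$. Then $\mathcal R=-\int\rho u\cdot\nabla H'(r)$ and $|\nabla r|\lesssim L^{-1}e^{-z/L}$. By (3.5),
$$|\mathcal R|\lesssim L^{-1}(L^{1/2}+\mathcal G^{1/2})\|u\|_{H^1}.$$
Also $\|r-\bar\rho(t)\|_{L^2}^2\lesssim L$ for $t\le T_1$. The assertion follows from Young's inequality, (3.3) and $T\le L^2$.

(b) Take $(r,U)=(\tilde\rho,\tilde u)$, and write $u=v+\tilde u$ in the first term of $\mathcal R$. By Lemma 2.2,
$$|\mathcal R|\lesssim s^{-1/2}\int\rho|v|^2+s^{-3/4}\|v\|_{H^1}+s^{-1/2}\int|\rho-\tilde\rho||v|+s^{-1}\int H(\rho|\tilde\rho)+s^{-3/2}\int|\rho-\tilde\rho|\,\omega.$$
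Use (3.5) with $f=v$ and with $f=\omega$, together with $\int H(\rho|\tilde\rho)\lesssim\mathcal G+s^{-1/2}$. Young's inequality then gives (3.9). The comparison of $E$ and $\tilde E$ follows from (2.3), (3.3) and $\rho\lesssim1+H(\rho|\bar\rho)$. ∎

## 4 Decay rates and proofs of the main theorems

### 4.1 Convergence on the diffusive scale

**Lemma 4.1.** *As $T\to\infty$, $X(T)=o(T^{3/2})$ and $Y(T)\lesssim\sqrt T$.*

*Proof.* Fix a large $T_1$ and put $L^2=s(T_1)$. Suppose that $T\le T_1$ and $X(T)\le L^3$. Proposition 3.2(a) and (3.7) give $Y+\mathcal D+M\lesssim L$. Hence
$$\int_0^T\sum d_\alpha^2\Phi_\alpha^2\lesssim M^2\mathcal D\lesssim L^3,\qquad\Big(\int_0^Td_0^{4/3}\Big)^{3/2}\lesssim T^{1/2}\mathcal D\lesssim L^2.$$
Since $\varpi\lesssim L^2$, Proposition 3.1 yields

$$X(T)\le C\theta L^3+C_\theta L^{7/3},\tag{4.1}$$

with $C$ independent of $\theta$. For small $\theta$ and then large $L$, the right side is at most $L^3/2$. The function $X$ is continuous and $X(0)=0$. So $X(T_1)\le L^3$, and (4.1) holds at $T=T_1$ for every $\theta$. Both assertions follow. ∎

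### 4.2 Improved decay

Define
$$B(T)=1+\int_0^T\frac{\mathcal G}s,\qquad\varpi^*(T)=\varpi(T)+s(T)^{1/4}\int_0^T\varpi\,s^{-5/4}.$$
The function $\varpi^*$ satisfies the same bounds (3.2) as $\varpi$.

**Lemma 4.2.** *With $v=u-\tilde u$ and $s=s(T)$ outside the integrals,*
$$Y+\int_0^T\|v\|_{H^1}^2\lesssim B\lesssim1+\int_0^T\frac{\varpi^*}{s^2},\qquad X+\int_0^TE\lesssim B^2\sqrt s+\varpi^*.$$

*Proof.* Integration by parts gives

$$B(T)\le1+\frac{X(T)}s+\int_0^T\frac X{s^2}.\tag{4.2}$$

Thus $B=o(\sqrt s)$ by Lemma 4.1. The same lemma and (3.6) give
$$s^{-1/2}\int\rho|v|^2\lesssim s^{-1/6}\|v\|_{H^1}^2.$$
This term is absorbed by the left side of (3.9) after a fixed time $t_1$. On $[0,t_1]$ we use (2.6). Therefore $Y+\int_0^T\|v\|_{H^1}^2\lesssim B$.

We now return to Proposition 3.1. By (2.3), $d_\alpha\lesssim\|v\|_{H^1(K_\alpha)}+s^{-1/2}$ and $\|\tilde u\|_{H^1}^2\lesssim s^{-1/2}$. Using $B\lesssim\sqrt s$, we get
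$$\mathcal D\lesssim\sqrt s,\qquad\Big(\int_0^Td_0^{4/3}\Big)^{3/2}\lesssim B\sqrt s.$$
By (3.7),
$$\int_0^T\sum d_\alpha^2\Phi_\alpha^2\lesssim M^2B+\int_0^T\frac Xs\lesssim X+B^3+\int_0^T\frac Xs.$$
Fix $\theta$ small, and use $B^3\lesssim B^2\sqrt s$. Then (3.8) becomes
$$X(T)\le\frac14\int_0^T\frac Xs+C(B^2\sqrt s+\varpi).$$
Since $B$ is nondecreasing, Gronwall's inequality gives

$$X\lesssim B^2\sqrt s+\varpi^*.\tag{4.3}$$

Insert (4.3) into (4.2) and use $\varpi^*\lesssim s$. This gives

$$B\lesssim1+\frac{B^2}{\sqrt s}+\int_0^T\frac{B^2}{s^{3/2}}+\int_0^T\frac{\varpi^*}{s^2}.\tag{4.4}$$

Because $B/\sqrt s\to0$, we deduce
$$B(T)\le C\log(1+s)+\frac1{20}\int_0^T\frac Bs.$$
Hence $B\lesssim s^{1/20}$. The two terms of (4.4) containing $B^2$ are then bounded, which proves the estimate for $B$.

Finally, by (3.3) and (3.6),
$$\int_0^TE\lesssim X+\sqrt s+Y^{2/3}\mathcal D\lesssim B^2\sqrt s+\varpi^*.\qquad∎$$

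### 4.3 Proof of Theorems 2.3 and 2.4

*Step 1. Estimates for all weak solutions.* By (2.3), $\|\tilde u-\bar u\|_{H^1}^2\lesssim s^{-3/2}$, which is integrable in time. In general, Lemma 4.2 and (3.2) give
$$B=o(\log T),\qquad X+\int_0^TE=o(T).$$
If $\rho_0-\rho^\infty\in L^1$, they give
$$B\lesssim1,\qquad X+\int_0^TE\lesssim\sqrt s.$$
This proves the first assertion of Theorem 2.3 and part 1 of Theorem 2.4.

*Step 2. Pointwise decay.* By Step 1 there is a nonincreasing function $\epsilon(t)\to0$, depending only on the data, such that every weak solution satisfies
$$\frac1t\Big(X(t)+\int_0^tE\Big)+t^{-1/2}\le\epsilon(t),\qquad t\ge1.$$
In the integrable case we may take $\epsilon(t)=Ct^{-1/2}$.

Let $t\ge4t_1$, where we may assume $t_1\ge1$. If (2.5) holds from a time $\tau\in[t/4,t]$, then (3.9) gives

$$E(t)+\int_\tau^t\|u-\bar u\|_{H^1}^2\lesssim E(\tau)+\epsilon(t).\tag{4.5}$$

Under the strong energy inequality we can choose $\tau\in[t/4,t/2]$ with $E(\tau)\le4\epsilon(t)$. Thus
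$$E(t)+\int_{t/2}^t\|u-\bar u\|_{H^1}^2\lesssim\epsilon(t).$$
In the integrable case, summation over dyadic intervals gives the bound on $\int_t^\infty\|u-\bar u\|_{H^1}^2$.

*Step 3. Existence of a solution with pointwise decay.* Start with any weak solution and $\tau_0=4t_1$. Given $\tau_n$ and the current solution, choose $\tau_{n+1}\in[2\tau_n,4\tau_n]$ with $E(\tau_{n+1})\le2\epsilon(\tau_{n+1})$. After time $\tau_{n+1}$, replace the solution by a weak solution issued from its state at that time.

The result is again a weak solution with the original data, so the same function $\epsilon$ applies to it. In the limit we obtain a weak solution that satisfies (2.5) from every $\tau_n$, $n\ge1$. By (4.5) it satisfies $E(t)\lesssim\epsilon(t/4)$ for large $t$. This completes the proof of Theorem 2.3 and of part 2 of Theorem 2.4.

*Step 4. Optimality.* Let $\mathfrak m=\int(\rho_0-\bar\rho|_{t=0})\ne0$, and put
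$$\Psi=\int_0^t(j-q)=\Phi+\int_0^t\kappa.$$
Then $\sigma(t)=\sigma(0)+\delta^*\Psi$. By Step 1 and (3.2), $\|\Psi\|\lesssim t^{1/4}$ for $t\ge1$.

Let $\psi_{(i,n)}=(1-n/\ell)_+$ with $\ell=K\sqrt t$. Since $\|\delta\psi\|\lesssim\ell^{-1/2}$,
$$\sum\psi_\alpha\sigma_\alpha(t)=\sum\psi_\alpha\sigma_\alpha(0)+O(K^{-1/2}).$$
The sum on the right tends to $\mathfrak m$ as $t\to\infty$. Fix $K$ large and write $P=\int H(\rho|\bar\rho)$. By (3.3), for large $t$,
$$\frac{|\mathfrak m|}2\le\int_{\{z<\ell+1\}}|\rho-\bar\rho|\lesssim(\ell P)^{1/2}+P.$$
Hence $P\gtrsim t^{-1/2}$, which proves part 3. ∎

### 4.4 Proof of Corollary 2.5

By Theorem 2.3, $t^{-1/2}\int_\Omega H(\rho|\bar\rho)\to0$. The substitution $z=\sqrt t\,\xi$ gives the first assertion.

For the second, take $\alpha=(i,1)$. Then
$$\int_0^tj_\alpha=\int_0^tq_\alpha+\Psi_\alpha,\qquad q_\alpha=\rho_*F_is^{-1/2}+O(s^{-1}).$$
Finally, $|\Psi_\alpha|\le X^{1/2}+\varpi^{1/2}$. This is $o(\sqrt t)$ in general and $O(t^{1/4})$ in the integrable case. ∎
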